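\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\SG}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pp}{\operatorname{pp}}

\begin{document}

\title[Ruijsenaars deformations of quantum curves]
{Integrable Ruijsenaars deformations of quantum curves via mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an element of the quantum torus whose Newton polygon has the origin in its interior. We determine when the system of free particles with one-particle Hamiltonian $f$ admits an integrable Ruijsenaars deformation with the same degree bounds. This happens exactly when $f$ is completely mutable, and the deformation then exists for any number of particles. We also prove that the rational rays of $W_{1+\infty}$ have no commutative $\beta$-deformation.
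\end{abstract}

\maketitle

\section*{Introduction}

The trigonometric Ruijsenaars system~\cite{Ru} is a commutative subalgebra of the spherical double affine Hecke algebra $\A_N$ of $GL_N$. When the coupling $t$ equals $1$, the algebra $\A_N$ becomes the $N$th symmetric power of the quantum torus $\TT$. Every \emph{quantum curve} $f\in\TT$ then defines an integrable system of non-interacting particles, whose Hamiltonians are the symmetric polynomials in $N$ copies of $f$. Which of these systems remain integrable when the interaction is turned on?

Many examples are known. Van Diejen found integrable external fields in~\cite{vD}. Further families were constructed in~\cite{BEF,FV,MMP} and, by composing partially defined endomorphisms of the double affine Hecke algebra, in the recent paper~\cite{V}. The closest work to ours is that of Rains~\cite{Ra}. He realized the elliptic van Diejen system through anticanonical sections on a deformed symmetric power of a rational elliptic surface, and suggested that there are similar systems of higher order. In the Yangian limit, the question was studied by Mironov, Mishnyakov, Morozov and Popolitov~\cite{M1,M2}. They proved that the \emph{integer rays} of $W_{1+\infty}$ deform and observed that the obvious deformation of the \emph{rational rays} is not commutative, which left open whether it can be corrected. To our knowledge, no general criterion was available in either setting.

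Our goal is to give such a criterion. We assume that $q$ is not a root of unity and that the Newton polygon of $f$ has the origin in its interior, and we ask the deformed Hamiltonians to obey the degree bounds of the free ones. Theorem~\ref{main} says that a two-particle deformation exists if and only if $f$ is \emph{completely mutable}, and that in this case there is a deformation for every $N$. Completely mutable elements are $q$-analogues of the Laurent polynomials that appear in mirror symmetry for del Pezzo surfaces~\cite{CKPT,KNP}. The resulting systems include those attached to the $E_7$ and $E_8$ curves and to Halphen pencils of any index. Theorem~\ref{rays} answers the question about rational rays in the negative.

We describe $\A_N$ by residue conditions as in~\cite{GKV}. Following~\cite{Ra}, we look for the Hamiltonians among the operators satisfying one-particle vanishing conditions. Commutative subalgebras cut out by limits at zero and infinity, and filtrations by leading terms, occur for shuffle algebras in~\cite{FS,FT}. The monodromy of Section 2.3 is modeled on the periods of anticanonical pairs~\cite{GHK}.

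The contents of the sections are as follows:

$\bullet$ In Section 1, we recall the algebra $\A_N$, its modular symmetry and its residue description.

$\bullet$ In Section 2, we define completely mutable elements, state the main theorem, and treat the case of one particle.

$\bullet$ In Section 3, we show that a first-order deformation forces complete mutability.

$\bullet$ In Section 4, we construct the Hamiltonians and prove that they commute.

$\bullet$ In Section 5, we consider the rational rays in the Yangian limit.

\section{Difference operators and Hecke algebras}

\subsection{Quantum torus}
$\ $

Fix $q\in\CC^*$, not a root of unity. Let $\TT$ be generated by $y^{\pm1},T^{\pm1}$ with $Ty=qyT$, and put $X^v:=y^aT^b$ for $v=(a,b)\in\ZZ^2$. Let $\Gamma\simeq(\CC^*)^2\rtimes SL_2(\ZZ)$ be the group of automorphisms of $\TT$ that send monomials to multiples of monomials. For $V\subset\TT$, we write $\Sym^NV\subset V^{\otimes N}$ for the symmetric tensors. For a polynomial $g$ and $j\geq 0$, we set
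$$g^{(j)}(y):=g(y)g(qy)\cdots g(q^{j-1}y),\quad\text{so that}\quad (gT)^j=g^{(j)}T^j.$$

Let $\eps:=t-1$ and $\OO:=\CC[t]_{(\eps)}$. Let $\DD_N$ be the algebra of finite sums $a=\sum_{\nu\in\ZZ^N}a_\nu T^\nu$ with $a_\nu\in\OO\otimes\CC(y_1,\ldots,y_N)$, where $T_i$ multiplies $y_i$ by $q$. The \emph{reduction} $\bar a$ is the value of $a$ at $t=1$. If $a_\nu$ is homogeneous, the \emph{weight} of $a_\nu T^\nu$ is $(\deg a_\nu,|\nu|)$, where $|\nu|:=\sum\nu_i$. Every $\OO$-submodule of $\DD_N$ is free.

\subsection{Spherical double affine Hecke algebra}
$\ $

Let $\A_N\subset\DD_N$ be the spherical double affine Hecke algebra of $GL_N$ over $\OO$, with Hecke eigenvalues $t,-t^{-1}$, in its faithful polynomial representation. Put $c(x):=\frac{tx-t^{-1}}{x-1}$ and $Z:=T_1\cdots T_N$. For an $\SG_k\times\SG_{N-k}$-invariant Laurent polynomial $\varphi$, define
$$D_k(\varphi):=\sum_{|I|=k}\varphi(y_I;y_{I^c})\prod_{i\in I,\,j\notin I}c(y_i/y_j)\prod_{i\in I}T_i.$$
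We will use the following standard facts.

\begin{prop}\cite{C,Mac,SV}\label{facts}
(a) The algebra $\A_N$ is graded by weights. It consists of $\SG_N$-invariant operators that preserve symmetric Laurent polynomials and have poles in $(\CC^*)^N$ only on the \emph{diagonals} $y_j=q^sy_i$. Reduction identifies $\A_N/\eps\A_N$ with $\Sym^N\TT$.

\noindent
(b) The algebra $\A_N$ contains $Z^{-1}$ and all $D_k(\varphi)$.

\noindent
(c) The diagonal action of $\Gamma$ on $\Sym^N\TT$ lifts to an action on $\A_N$, which permutes weights through $SL_2(\ZZ)$. The automorphisms $y\mapsto\alpha y,\ T\mapsto\alpha'y^kT$ act by the same substitution in each particle.

\noindent
(d) There is a $\Gamma$-equivariant linear map $P$ from the span of the $X^v$, $v$ primitive, to $\A_N$ such that
$$P(y^{\pm1})=\sum_iy_i^{\pm1},\qquad P(y^kT^{\pm1})=\sum_iy_i^k\prod_{j\ne i}c\big((y_i/y_j)^{\pm1}\big)T_i^{\pm1}.$$
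\end{prop}

Let $n$ be a primitive linear form on $\ZZ^2$. We call $n(v)$ the \emph{level} of $X^v$. Choose $\gamma_n\in\Gamma$ which turns the level into the degree in $T$. For $a\in\A_N$, let $\ord_n(a)$ be the largest exponent of $T_1$ in $\gamma_n(a)$. By (c), it does not depend on the choice of $\gamma_n$.

\subsection{Residue description}
$\ $

Given a diagonal $y_j=q^sy_i$ and $\nu\in\ZZ^N$, let $\nu^*$ be obtained from $\nu$ by replacing $(\nu_i,\nu_j)$ with $(\nu_j+s,\nu_i-s)$. The next result is the spherical form of the construction of~\cite{GKV}. We include the argument, since we need it again.

\begin{prop}\label{residues}
The algebra $\A_N$ consists of all $\SG_N$-invariant $a\in\DD_N$ such that:

\noindent
\emph{(R1)} the only poles of $a_\nu$ in $(\CC^*)^N$ are simple poles on the diagonals;

\noindent
\emph{(R2)} $a_\nu+a_{\nu^*}$ is regular along $y_j=q^sy_i$;

\noindent
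\emph{(R3)} $a_\nu$ vanishes on $y_j=t^2q^sy_i$ whenever $0\le s<\nu_i-\nu_j$.
\end{prop}

\begin{proof}
Let $\A'$ be the set of such operators, and let $\A''\subset\A_N$ be generated by $Z^{-1}$ and the $D_k(\varphi)$.

At a general point $y$ of the diagonal, $q^\mu y$ lies in the $\SG_N$-orbit of $q^\nu y$ only for $\mu\in\{\nu,\nu^*\}$. Apply $a\in\A_N$ to symmetric polynomials that vanish to high order on the other relevant orbits and, near $q^\nu y$, approximate either $1$ or (if $\nu\ne\nu^*$) a linear equation of the shifted diagonal. We find that $a_\nu+a_{\nu^*}$ and $(y_j-q^sy_i)(a_\nu-a_{\nu^*})$ are regular there. Thus (R1, R2) hold on $\A_N$. Condition (R3) holds for the generators of $\A''$ and passes to products, because one factor of each term $a_\mu(y)b_{\nu-\mu}(q^\mu y)$ vanishes. Hence $\A''\subset\A'$.

Let $\lambda$ be the lexicographically largest exponent of some $a\in\A'$, so that $\lambda_1\ge\cdots\ge\lambda_N$. Take $i<j$. If $s\notin[0,\lambda_i-\lambda_j]$, then a permutation of $\lambda^*$ exceeds $\lambda$. If $s=\lambda_i-\lambda_j$, then $\lambda^*=\lambda$. Therefore
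$$a_\lambda=\varphi\cdot\prod_{i<j}\ \prod_{0\le s<\lambda_i-\lambda_j}c(q^sy_i/y_j),$$
where $\varphi$ is a Laurent polynomial over $\OO$, invariant under the stabilizer of $\lambda$. A product $Z^{\lambda_N}D_0(\varphi_0)D_{k_1}(\varphi_1)\cdots D_{k_p}(\varphi_p)$ with leading exponent $\lambda$ has a leading coefficient of this form, with $\varphi$ a product of shifts of $\varphi_0,\ldots,\varphi_p$. Such $\varphi$ span a ring containing the power sums in each block of equal parts of $\lambda$, hence all the invariants. Subtracting these products lowers $\lambda$ and keeps the exponents in a fixed cube, so $\A'=\A''$.

The same argument at $t=1$ shows that $\A''$ reduces onto $\Sym^N\TT$. Thus $\A_N=\A''+\eps^r\A_N$ for all $r$, and (R3) holds on $\A_N$ by $\eps$-adic continuity.
\end{proof}

For a nonzero polynomial $g$, consider the subalgebra
$$\TT^g:=\bigoplus_{j\le0}\CC[y^{\pm1}]T^j\oplus\bigoplus_{j>0}\CC[y^{\pm1}]g^{(j)}T^j\subset\TT.$$
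Let $\A_N^g\subset\A_N$ consist of the operators that acquire no poles along $y_1=z$, $z\in\CC^*$, under $T_1\mapsto g(y_1)^{-1}T_1$. It is a subalgebra, and $\A_1^g=\OO\otimes\TT^g$.

\begin{lem}\label{single}
Let $m\ge0$. The elements of $\A^g_N$ with all exponents at most $m$ reduce onto $\Sym^N\{x\in\TT^g\mid\deg_Tx\le m\}$.
\end{lem}

\begin{proof}
Repeat the leading term argument at $t=1$. Use at most $m$ factors $D_k(\varphi\cdot g(y_1)\cdots g(y_k))$, followed by factors $D_k(\varphi)Z^{-1}$ and $D_0(\varphi)$. All of them lie in $\A_N^g$, and the leading coefficients of their products span the invariant multiples of $\prod_{\lambda_i>0}g^{(\lambda_i)}(y_i)$.
\end{proof}

\section{Completely mutable elements}

\subsection{Key definitions}
$\ $

From now on, $f\in\TT$ is an element whose Newton polygon $\Delta$ has the origin in its interior. For an edge $e$ of $\Delta$, let $n_e$ be its primitive outer normal and $m_e:=n_e(e)>0$ its \emph{height}. Put $\gamma_e:=\gamma_{n_e}$.

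\begin{defn}
We call $f$ \emph{completely mutable} if the following holds for every edge $e$. Writing $\gamma_e(f)=\sum_{j\le m_e}h_j(y)T^j$, there is a polynomial $g_e$ with $g_e(0)=1$ such that $h_{m_e}/g_e^{(m_e)}$ is a monomial and $g_e^{(j)}$ divides $h_j$ for $0<j<m_e$.
\end{defn}

In other words, the mutation $T\mapsto g_e^{-1}T$ keeps $\gamma_e(f)$ in $\TT$ and contracts $e$ to a vertex. An edge of height one imposes no condition.

Let $f_i$ be the copy of $f$ in the $i$th factor of $\TT^{\otimes N}$, and let $\sigma_k$ be the $k$th elementary symmetric polynomial.

\begin{defn}
An \emph{$N$-particle deformation} of $f$ is a family of commuting elements $E_1,\ldots,E_N\in\A_N$ such that $\bar E_k=\sigma_k(f_1,\ldots,f_N)$ and $\ord_{n_e}(E_k)\le m_e$ for all $k$ and $e$.
\end{defn}

The $E_k$ are then algebraically independent, since their reductions are.

\subsection{Main result}

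\begin{thm}\label{main}
The following are equivalent:

\noindent
(a) $f$ has a two-particle deformation in which the weights of $E_1$ lie in $\Delta$;

\noindent
(b) the same holds with $[E_1,E_2]=0$ required only modulo $\eps^2$;

\noindent
(c) $f$ is completely mutable.

\noindent
If these conditions hold, then $f$ has an $N$-particle deformation for every $N$.
\end{thm}

\begin{cor}\label{polygons}
A lattice polygon with the origin in its interior is the Newton polygon of some $f$ satisfying (a) if and only if the lattice length of each edge is divisible by its height.
\end{cor}

Such polygons with primitive vertices form ten mutation classes~\cite{KNP}. Examples are the triangles attached to Markov triples, and the rectangles $[-2,2]\times[-1,1]$ and $[-3,3]\times[-1,2]$ of the $E_7$ and $E_8$ curves, cf.~\cite{Mo}.

The proof has three parts. We first study the mutability conditions for one particle and find that they satisfy exactly one linear relation. We then prove (b)$\Rightarrow$(c) by comparing poles. Finally, we solve the $N$-particle conditions order by order in $\eps$, where the relation just found is the only source of obstructions, and show that the solutions commute.

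\subsection{One particle}
$\ $

Let $\Delta$ have edges of lattice lengths $d_em_e$ with $d_e\in\ZZ$. Fix polynomials $g_e$ of degree $d_e$ with $g_e(0)=1$, and put $\TT^e:=\gamma_e^{-1}(\TT^{g_e})$. Let $V$ be the span of $\{X^w\}_{w\in\Delta}$, and let $V_e$ be the part of $\TT^e$ in levels $n_e\le m_e$. Let $Q_e$ be the part of $\TT/V_e$ in levels $1,\ldots,m_e$. The projections $\pi_e:\TT\to\TT/V_e$ give a map
$$\pi:V\longrightarrow Q:=\textstyle\bigoplus_eQ_e.$$

Define $s_e\in\Gamma$ by requiring that $\gamma_es_e\gamma_e^{-1}$ fix $y$ and multiply $T$ on the left by the leading term of $g_e$. Its linear part takes the first endpoint of $e$ to the second, in clockwise order. Fix a vertex $v$, and let $M\in\Gamma$ be the composition of the $s_e$ around $\partial\Delta$ starting at $v$. The linear part of $M$ fixes $v$, so it is unipotent.

\begin{lem}\label{boundary}
Let $b\in\TT^{\otimes p}$, and let $x$ be minimal such that the weights of $b$ lie in $x\Delta$. Assume that $x>0$ and that, for each $e$, the part of $b$ with weights on $xe$ lies in $(\TT^e)^{\otimes p}$. Then the part of $b$ of weight $xv$ is nonzero and fixed by $M$.
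\end{lem}

\begin{proof}
Apply $\gamma_e$ and write the part on $xe$ as $\sum_{|\nu|=xm_e}b_\nu T^\nu$. Each $b_\nu$ is divisible by $\prod_{\nu_i>0}g_e^{(\nu_i)}(y_i)$. The degree of this product is at least $xd_em_e$, which is the length of $xe$. So if $b_\nu\ne0$, then all $\nu_i\ge0$, the quotient is homogeneous, and $b_\nu$ reaches both ends of $xe$. Moreover, $s_e$ takes the part at the first end to the part at the second. Now go around the boundary, starting from an edge with a nonzero part.
\end{proof}

Suppose that $M$ fixes $X^v$. The numbers $x$ such that $xv\in\ZZ^2$ and $M$ fixes $X^{xv}$ form a group $\frac1\ell\ZZ$. We call $\ell$ the \emph{index}. The case $\ell>1$ is the analogue of a Halphen pencil.

\begin{lem}\label{one}
Suppose that $M$ fixes $X^v$.

\noindent
(a) We have $\bigcap_e\TT^e=\CC[f_0]$, where $f_0$ is completely mutable with polygon $\Delta/\ell$.

\noindent
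(b) If $\ell=1$, then $\pi(V)$ is a hyperplane in $Q$, and its equation involves only the top level of each $Q_e$.
\end{lem}

\begin{proof}
The vertices of $\Delta/\ell$ are integral, being images of $v/\ell$ under products of the $s_e$. So we may assume $\ell=1$. By Pick's formula,
$$\dim V=1+\textstyle\sum_ed_em_e(m_e+1)/2=1+\dim Q.$$
The top levels of $\pi(b)$ depend only on the boundary terms of $b$, through a square matrix of size $\sum d_em_e$. This matrix has a kernel. Indeed, start from $X^v$ and continue it along each edge as a monomial multiple of $g_e^{(m_e)}T^{m_e}$; the result closes up since $MX^v=X^v$. So $\pi(V)$ satisfies a nonzero equation in the top levels, and $\ker\pi$ contains a nonconstant element $f_0$.

By Lemma~\ref{boundary}, every nonconstant element of $\bigcap\TT^e$ has Newton polygon $x\Delta$ with $x\in\ZZ$. In particular $f_0$ has polygon $\Delta$, and subtracting a multiple of $f_0^x$ lowers $x$. This proves (a). It follows that $\dim\ker\pi=2$, which gives (b).
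\end{proof}

One can always arrange $MX^v=X^v$ by changing the leading coefficient of one $g_e$. Hence Corollary~\ref{polygons} follows from the theorem, with $f=f_0^\ell$.

\section{The first-order obstruction}

In this section, we prove (b)$\Rightarrow$(c). Fix an edge $e$ of height $m\ge2$. After applying $\gamma_e$, we have $f=\sum_{k\le m}h_k(y)T^k$. Put $F:=h_mT^m$ and write
$$E_1=f_1+f_2+\eps A+\cdots,\qquad E_2=f_1f_2+\eps C+\cdots.$$
The exponents of $A$ and $C$ satisfy $\nu_1,\nu_2\le m$, those of $A$ also satisfy $|\nu|\le m$, and
\begin{equation}\label{E}
[f_1+f_2,C]=[f_1f_2,A].
\end{equation}
Inside commutators, $A_\nu$ stands for the term $A_\nu T^\nu$, and similarly for $C$.

\subsection{Poles on the diagonals}
$\ $

Put $r_s:=2q^sy_1/(q^sy_1-y_2)$.

\begin{lem}\label{poles}
(a) If $\nu_1>0>\nu_2$, then $A_\nu$ has no poles on the diagonals.

\noindent
(b) For $k>0$, the same is true of $A_{(k,0)}-h_k(y_1)(r_0+\cdots+r_{k-1})$.

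\noindent
(c) For $0<j<m$, the function $A_{(m-j,j)}$ has poles on exactly two diagonals, $y_2=q^{m-j}y_1$ and $y_2=q^{-j}y_1$. Its polar part on the first is that of $-h_m(y_1)r_{m-j}$.
\end{lem}

\begin{proof}
Consider $y_2=q^sy_1$ with $s\ge0$. In each pair $\nu\ne\nu^*$, exactly one member $\nu$ has $\nu_1-\nu_2>s$. By (R1, R3), the coefficient $(E_1)_\nu$ is a function regular on this diagonal times
$$\frac{y_2-t^2q^sy_1}{y_2-q^sy_1}=1+\eps r_s+\cdots.$$
So $A_\nu$ has the polar part of $(f_1+f_2)_\nu\,r_s$, and by (R2), $A_{\nu^*}$ has the opposite one. The case $s<0$ is symmetric. The exponents of $f_1+f_2$ are $(k,0)$ and $(0,k)$, and the three claims follow.
\end{proof}

\subsection{The leading coefficient}

\begin{lem}\label{top}
For $0<j<m$, the term $A_{(m-j,j)}$ commutes with $F_1F_2$. There is a polynomial $g$ with $g(0)=1$ such that $h_m/g^{(m)}$ is a monomial.
\end{lem}

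\begin{proof}
The left side of~\eqref{E} has no exponent with $\nu_1,\nu_2>m$, so the exponent $(2m-j,m+j)$ gives the first claim. For $\psi:=A_{(m-1,1)}\ne0$, it reads
$$h_m(y_1)h_m(y_2)\psi(q^my_1,q^my_2)=\psi(y_1,y_2)h_m(q^{m-1}y_1)h_m(qy_2).$$
Let $g$ vanish at each $z\in\CC^*$ to the same order as $\psi$ vanishes along $y_2=z$. Then $h_m(y)g(q^my)$ and $g(y)h_m(qy)$ have the same divisor on $\CC^*$. Hence the divisor of $h_m/g^{(m)}$ on $\CC^*$ is $q$-invariant, and so it is zero.
\end{proof}

\subsection{The lower coefficients}
$\ $

Apply $T_i\mapsto g(y_i)^{-1}T_i$ to $f,A,C$, and keep the notation. Now $F$ is a monomial, and we must show that all $h_k$ are still Laurent polynomials. Equation~\eqref{E} remains valid. So does Lemma~\ref{poles}, because the multipliers of $T^\nu$ and $T^{\nu^*}$ agree on the diagonal. The coefficient $A_\nu$ may now have \emph{$y_i$-poles}, that is, poles along $y_i=z\in\CC^*$, but only if $\nu_i>0$.

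Given a rational function, take its polar parts in $y_1$ at all $z_1\in\CC^*$, with coefficients in $\CC(y_2)$. Then take the polar parts of these coefficients at all $z_2\in\CC^*$, and denote the result by $\pp$. Both steps are homomorphisms of $\TT^{\otimes2}$-bimodules on difference operators, and both produce objects of finite support. So a polar part of either kind that commutes with $F_1$ or with $F_1F_2$ is zero. Note that $\pp$ kills functions with no $y_1$-poles, and also functions with only $y_1$-poles.

\begin{lem}\label{normalize}
We may assume that $C_{(m,m)}$ and the $A_\nu$ with $|\nu|=m$ have no $y_1$-poles.
\end{lem}

\begin{proof}
The coefficient $A_{(0,m)}$ has none. For $0<j<m$, Lemma~\ref{top} shows that $A_{(m-j,j)}$ has neither $y_1$- nor $y_2$-poles. The exponents $(m,2m)$ and $(2m,m)$ of~\eqref{E} give
$$[F_2,C_{(m,m)}]=[F_1F_2,A_{(0,m)}],\qquad[F_1,C_{(m,m)}]=[F_1F_2,A_{(m,0)}].$$
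By the first equation, the term $C_{(m,m)}$ has the same $y_1$-polar part as $u_1F_2$ for some $u\in\CC(y)T^m$. By the second, the term $A_{(m,0)}$ has the same $y_1$-polar part as $u_1$. Subtract $u_1+u_2$ from $A$ and $u_1f_2+f_1u_2$ from $C$. This preserves~\eqref{E} and all the properties listed above.
\end{proof}

Suppose that some $h_j$ has a pole $z\in\CC^*$, and take $j$ maximal. Then $0<j<m$.

\begin{lem}\label{double}
For $d>j$, we have $\pp A_\nu=0$ if $|\nu|=d$, and $\pp C_\nu=0$ if $|\nu|=m+d$.
\end{lem}

\begin{proof}
We use descending induction on $d$. Let $\alpha$ and $\beta$ be the images under $\pp$ of the parts of $A$ and $C$ in question. The part of~\eqref{E} with $|\nu|=2m+d$ involves only the $h_k$ with $k\ge d$, which are Laurent polynomials. By induction, it gives
$$[F_1,\beta]+[F_2,\beta]=[F_1F_2,\alpha].$$
All exponents of $\alpha$ and $\beta$ lie in $[1,m]^2$; for $\alpha$ this uses Lemma~\ref{poles}(a, b). So the three commutators have disjoint sets of exponents, and each vanishes. Hence $\alpha=\beta=0$.
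\end{proof}

We now apply $\pp$ to two more components of~\eqref{E}. The exponent $(2m,j)$ gives
$$[F_1,C_{(m,j)}]=\sum_{k\ge j}[F_1h_k(y_2)T_2^k,A_{(m,j-k)}].$$
The terms with $k>j$ are killed by Lemma~\ref{poles}(a), and the term with $k=j$ has no $y_1$-poles. Thus $\pp C_{(m,j)}=0$. The exponent $(m,m+j)$ gives
$$\sum_{k\ge j}[h_k(y_2)T_2^k,C_{(m,m+j-k)}]=\sum_{k+l\ge m+j}[h_k(y_1)h_l(y_2)T_1^kT_2^l,A_{(m-k,m+j-l)}].$$
The left side is killed, by the previous step and Lemmas~\ref{normalize} and~\ref{double}. On the right, the terms with $k=m$ have no $y_1$-poles, and those with $j<k<m$ are killed by Lemma~\ref{double}. Only $(k,l)=(j,m)$ remains. With $\psi:=A_{(m-j,j)}$, we get
$$\pp\Big(h_j(y_1)h_m(y_2)\psi(q^jy_1,q^my_2)-\psi(y_1,y_2)h_j(q^{m-j}y_1)h_m(q^jy_2)\Big)=0.$$

Look at the point $(z,z)$. By Lemma~\ref{poles}(c), $\psi(q^jy_1,q^my_2)$ has a pole on $y_2=y_1$ whose residue is a monomial. So the first summand makes a nonzero contribution. The function $\psi(y_1,y_2)$ is regular at $(z,z)$, so the second makes none. This contradiction proves (b)$\Rightarrow$(c).

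\section{Construction of the Hamiltonians}

Let $f$ be completely mutable. By Lemmas~\ref{boundary} and~\ref{one}, $f$ is a polynomial of degree $\ell$ in $f_0$. We treat $\ell=1$ first and return to the general case at the end. Put $\A_N^e:=\gamma_e^{-1}(\A_N^{g_e})$ and
$$B_e:=\{a\in\A_N^e\mid\ord_{n_e}(a)\le m_e\}.$$
By Lemma~\ref{single}, $B_e$ reduces onto $\Sym^NV_e$. We look for the Hamiltonians in $\bigcap_eB_e$.

\subsection{Expansions at zero and infinity}
$\ $

The spaces $B_e$ are defined in different coordinates, and we need to compare them. For $a\in\DD_N$, substitute $T_1\mapsto t^{1-N}T_1$ and $T_j\mapsto tT_j$ for $j>1$, and expand at $y_1=\infty$. This gives a series
$$a^\infty=\sum_{w\in\ZZ^2}X^w\otimes a_w,\qquad a_w\in\DD_{N-1}.$$
Define $a^0$ by the inverse substitution and expansion at $y_1=0$. Both maps are multiplicative. Given $n$, set $a^n:=a^\infty$ if $n(1,0)>0$ and $a^n:=a^0$ if $n(1,0)<0$. The levels $n(w)$ in $a^n$ are bounded above, and each contains finitely many terms.

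\begin{lem}\label{farey}
For primitive $v$, we have $P(X^v)^\infty=X^v\otimes1+1\otimes P(X^v)+R_v$, where all exponents $w$ of $R_v$ have the form $\theta v-(\delta,0)$ with $0\le\theta\le1$ and $\delta>0$. The same holds at $0$ with $\delta<0$.
\end{lem}

\begin{proof}
We treat $\infty$ and use induction on $|b|$, where $v=(a,b)$. For $|b|\le1$, the claim follows from Proposition~\ref{facts}(d), as $c(\infty)=t$ and $c(0)=t^{-1}$. Otherwise write $v=v'+v''$, where $v',v''$ is a basis of $\ZZ^2$ whose second coordinates lie strictly between $0$ and $b$. Then
$$[P(X^{v'}),P(X^{v''})]=P([X^{v'},X^{v''}]),$$
by equivariance and the case of $y,T$. Let $\lambda$ be the primitive form with $\lambda(v)=0$ and $\lambda(1,0)>0$, and say $\lambda(v')=1=-\lambda(v'')$. By induction, $\lambda\le0$ on $R_{v'}$ and $\lambda\le-1$ on $R_{v''}$. In view of the second coordinates, equality would force $w=0$ or $w=v''$ respectively, which is excluded. So, modulo terms with $\lambda<0$, the commutator equals $[X^{v'},X^{v''}]\otimes1+1\otimes P([X^{v'},X^{v''}])$. The second coordinates of all its exponents lie between $0$ and $b$, and the claim follows.
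\end{proof}

\begin{prop}\label{direct}
(a) Let $a\in\A_N$ and $\ord_n(a)\le m$. If $n(1,0)\ne0$, then $a^n$ has levels at most $m$. If $n$ is minus the second coordinate, then all exponents of $a$ are at least $-m$.

\noindent
(b) If $a\in\A_N^e$ and $n_e(1,0)\ne0$, then each level of $a^{n_e}$ lies in $\TT^e\otimes\DD_{N-1}$.
\end{prop}

\begin{proof}
(a) The element $\gamma_n^{-1}(Z)$ is a unit of $\A_N$, hence a multiple of $(X^w)^{\otimes N}$ with $n(w)=1$. Multiplying by its powers, we may assume $m=0$.

Let $x^\pm\in\TT$ run over the elements of level $\pm1$. The operators $P(x^-)$ and $[P(x^+),P(x^-)]$ have $\ord_n\le0$. Indeed, after applying $\gamma_n$ the commutator is a function, since the terms with $T_iT_j^{-1}$, $i\ne j$, cancel. These operators satisfy the conclusion. This is clear if $n$ is minus the second coordinate. Otherwise it follows from Lemma~\ref{farey}, which gives
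\begin{equation}\label{gens}
P(x^+)^n=x^+\otimes1+(\text{levels}\le0),\qquad P(x^-)^n=1\otimes P(x^-)+(\text{levels}<0).
\end{equation}
The elements $1$, $x^-$ and $[x^+,x^-]$ generate the part $\TT_{\le0}$ of nonpositive levels as a Lie algebra. Also, $\Sym^N\TT_{\le0}$ is generated by the sums $x_1+\cdots+x_N$ with $x\in\TT_{\le0}$. So the subalgebra generated by our operators has the same reduction as $\{a\mid\ord_n(a)\le0\}$, and is therefore $\eps$-adically dense in it. The conclusion is preserved by products and limits.

(b) Argue in the same way, adding the operators $P(x^+)$ with $x^+\in\TT^e$. They lie in $\A_N^e$ and satisfy the conclusion by~\eqref{gens}. These $x^+$ generate the positive levels of $\TT^e$ as a Lie algebra, because $[y^agT,y^bg^{(j)}T^j]=(q^b-q^{ja})y^{a+b}g^{(j+1)}T^{j+1}$.
\end{proof}

\subsection{Operators with bounded orders}
$\ $

Using $\Gamma$, we assume that $\Delta$ has no horizontal edge. Let $\mathcal N$ consist of the $n_e$ and the four signed coordinate forms. Put $m_n:=\max_\Delta n$ and
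$$W_N:=\{a\in\A_N\mid\ord_n(a)\le m_n\ \text{for all}\ n\in\mathcal N\}.$$
This module is graded by weights, and $W_N/\eps W_N$ embeds into $\Sym^NV$. So it is free of finite rank.

\begin{lem}\label{flat}
The module $W_N$ reduces onto $\Sym^NV$.
\end{lem}

\begin{proof}
Let $a\in\A_N$ lift a given element of $\Sym^NV$. Suppose that for each $n\in\mathcal N$ we have $a=a_n+\eps^rb_n$, with $a_n,b_n\in\A_N$ and $\ord_n(a_n)\le m_n$. For $r=1$ this holds by Lemma~\ref{single} with $g=1$.

Say that a monomial $X^{w_1}\otimes\cdots\otimes X^{w_N}$ \emph{violates} $n$ if some $n(w_i)>m_n$. We claim that a monomial violating both $n$ and $n'$ has the same coefficient in $\bar b_n$ and $\bar b_{n'}$. Apply $\gamma_n$. Expand operators in iterated Laurent series, beginning with a particle that violates $n'$, on the side determined by $n'$ (on either side if $n'=-n$). The coefficient of our monomial is an $\OO$-linear functional. It kills $a_n$, and it kills $a_{n'}$ by Proposition~\ref{direct}(a). The claim follows.

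Hence there is $b\in\A_N$ such that no monomial of $\bar b-\bar b_n$ violates $n$, for any $n$. By Lemma~\ref{single}, $a-\eps^rb$ satisfies our assumption with $r+1$ in place of $r$.

In the limit we get a power series $\hat a$ in $\eps$ satisfying (R1--R3). By Proposition~\ref{direct}(a) for the coordinate forms, its exponents lie in a cube and its coefficients have bounded growth at $y_i=0,\infty$. By (R1, R2), these coefficients have a common denominator. So $\hat a\in U[[\eps]]$ for a finite-dimensional space $U$ of operators, on which (R1--R3) are finitely many linear equations over $\OO$. Therefore $\hat a\in\A_N\otimes_\OO\CC[[\eps]]$. It satisfies the order bounds modulo every power of $\eps$, so $\hat a\in W_N\otimes_\OO\CC[[\eps]]$. This implies the lemma.
\end{proof}

Let $v=(v_1,k)$ be the top vertex of $\Delta$. Let $G$ be the automorphism of $\DD_N$ that fixes functions and acts by
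$$T_1\mapsto\prod_{j>1}c(y_1/y_j)^{-1}\cdot T_1,\qquad T_j\mapsto c(q^{-1}y_1/y_j)T_j\quad(j>1).$$

\begin{lem}\label{vertex}
For $a\in W_N$, the part of $G(a)$ of degree $k$ in $T_1$ is $X^v\otimes\partial a$ with $\partial a\in\A_{N-1}$. The series $a^0$ and $a^\infty$ have equal coefficients at the top vertex of $\Delta$, and also at the bottom vertex.
\end{lem}

\begin{proof}
For $\nu_1=k$, the map $G$ divides $a_\nu$ by $\prod_{j>1}\prod_{0\le s<k-\nu_j}c(q^sy_1/y_j)$. All exponents of $a$ are at most $k$. So by (R2), $a_\nu$ can have a pole on $y_j=q^sy_1$ only for $0\le s<k-\nu_j$. By (R3), the quotient is a Laurent polynomial in $y_1$. On a diagonal in the other variables, the divisors for $\nu$ and $\nu^*$ agree. Hence the coefficient of each $y_1^iT_1^k$ satisfies (R1--R3).

As $y_1\to\infty$ or $0$, the map $G$ tends to the substitution defining $a^\infty$ or $a^0$. Proposition~\ref{direct}(a) for the two edges at $v$ now shows that only $y_1^{v_1}$ occurs, and that $\partial a$ is the coefficient of $X^v$ in both series. For the bottom vertex, use the substitution $y_i\mapsto y_i^{-1}$, $T_i\mapsto T_i^{-1}$. It preserves (R1--R3) and exchanges the two expansions.
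\end{proof}

\subsection{Lifting the free Hamiltonians}

\begin{prop}\label{lift}
Each $\sigma_i(f_1,\ldots,f_N)$ has a lift $E_i\in W_N\cap\bigcap_eB_e$. For $N=2$, one can choose $E_1$ with weights in $\Delta$.
\end{prop}

\begin{proof}
Membership in the $B_e$ is a finite system of $\OO$-linear equations on $W_N$, so it is enough to solve it in power series. Suppose that $a\in W_N$ is a lift with $a=a_e+\eps^rb_e$ for all $e$, where $a_e\in B_e$ and $b_e\in\A_N$. For $r=1$, such a lift exists by Lemmas~\ref{flat} and~\ref{single}. Note that $\ord_{n_e}(b_e)\le m_e$. Put
$$\xi_e:=(\pi_e\otimes1)\bar b_e,\qquad\xi:=(\xi_e)_e\in Q\otimes\Sym^{N-1}\TT.$$
We show that $\xi$ comes from a symmetric tensor.

Let $e\ne e'$. After applying an element of $\Gamma$, we have $n_e(1,0)>0>n_{e'}(1,0)$. Substitute $T_1\mapsto t^{1-N}T_1$, $T_2\mapsto t^{N-1}T_2$, and expand at $y_1=\infty$ and $y_2=0$. These two expansions commute. By Proposition~\ref{direct}, applying $\pi_e\otimes\pi_{e'}$ level by level to the first two factors kills both $a_e$ and $a_{e'}$. Thus
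\begin{equation}\label{compatible}
(\pi_e\otimes\pi_{e'}\otimes1)(\bar b_e-\bar b_{e'})=0.
\end{equation}
If we replace $\pi_{e'}$ with the projection to the levels $n_{e'}>m_{e'}$, the resulting map kills $a$ and $a_e$, hence $\bar b_e$. This shows that $\xi\in Q\otimes\Sym^{N-1}V$. By~\eqref{compatible}, the image of $\xi$ in $Q\otimes Q\otimes V^{\otimes(N-2)}$ is symmetric in the first two factors.

Return to the fixed coordinates. Applying $\pi_e$ to $a^{n_e}$ for each $e$, we get an element of $Q\otimes\DD_{N-1}$ congruent to $\eps^r\xi$ modulo $\eps^{r+1}$. Its top levels depend only on the terms of $a^0$ and $a^\infty$ on the left and right parts of $\partial\Delta$ respectively. By Lemma~\ref{vertex}, these terms come from a single element of $V\otimes\DD_{N-1}$. So the equation of Lemma~\ref{one}(b) is satisfied, and $\xi\in\pi(V)\otimes\Sym^{N-1}V$.

It follows that $\xi=(\pi\otimes1)b$ for some $b\in\Sym^NV$. Indeed, write $V=\ker\pi\oplus V'$. Then $\xi$ prescribes all components of $b$ having a factor in $V'$, and the two symmetries of $\xi$ make these prescriptions consistent. Now $b-\bar b_e\in\Sym^NV_e$ for all $e$. If $\tilde b\in W_N$ lifts $b$, then $a-\eps^r\tilde b\in B_e+\eps^{r+1}\A_N$ for all $e$. This completes the inductive step.

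For the last claim, let $N=2$ and let $a$ have weights in $\Delta$. We must choose $b$ with weights in $\Delta$. The module $B_e$ is graded by the value of $n_e$ on weights, so we may assume that $n_e\le m_e$ on the weights of $b_e$. Then the components of $b$ with $n_e>m_e$ lie in $(\TT^e)^{\otimes2}$. Subtracting a multiple of $f\otimes f$, we may assume that $b$ has no term of weight $2v$.

Let $x\le2$ be minimal such that the weights of $b$ lie in $x\Delta$, and suppose $x>1$. By Lemma~\ref{boundary}, the part of weight $xv$ is nonzero and fixed by $M$, so $x<2$. Since the linear part of $M$ is unipotent, each monomial $X^{w_1}\otimes X^{w_2}$ of this part is itself fixed. Then $M$ fixes $X^{w_1}X^{w_2}$, a multiple of $X^{xv}$. This contradicts $\ell=1$.
\end{proof}

\subsection{Commutativity}
$\ $

Let $\UU_N\subset\A_N$ be the subalgebra of the operators satisfying the conclusion of Proposition~\ref{direct}(b) for all $e$. Let $\HH_N\subset\UU_N$ consist of those with all exponents less than $2k$. By Lemma~\ref{one}(a), $\HH_N/\eps\HH_N$ embeds into $\Sym^N(\CC+\CC f)$. So $\HH_N$ has the basis $1,E_1,\ldots,E_N$. In particular, $\HH_N\subset W_N$.

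\begin{lem}\label{restrict}
We have $\partial\HH_N\subset\HH_{N-1}$.
\end{lem}

\begin{proof}
By symmetry, $a\in\HH_N$ satisfies the conditions defining $\UU_N$ in the second particle, and so does its part of degree $k$ in $T_1$. Near $y_2=\infty$, write $c(x)=t^{-1}u(qx)/u(x)$ with $x=y_1/y_2$ and $u\in1+x\OO[[x]]$. Up to an automorphism of the operators in the other particles, $G$ is then the substitution $T_2\mapsto t^{-1}T_2$ followed by conjugation by $u(y_1/y_2)$. The substitution accounts for the change from $t^{1-N}$ to $t^{2-N}$. The conjugation preserves the conditions, because $u^{\pm1}$ have nonpositive levels. The same argument works near $y_2=0$.
\end{proof}

\begin{prop}\label{commute}
The elements of $\HH_N$ commute.
\end{prop}

\begin{proof}
We use induction on $N$, the case $N=1$ being clear. For $a,b\in\HH_N$, the part of $G([a,b])$ of degree $2k$ in $T_1$ is $(X^v)^2\otimes[\partial a,\partial b]=0$. Hence $[a,b]\in\HH_N$. So $\HH_N$ spans a finite-dimensional Lie algebra over the algebraic closure of $\CC(t)$.

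We finish with a trace argument, cf.~\cite{AD}. Embed this Lie algebra in the skew field of iterated Laurent series in the $y_i$ and $T_i$. The constant term is a trace on this field, so a nonzero scalar is never a commutator. Suppose $\mathrm{ad}\,a\ne0$ on the Lie algebra. If $[a,b]=\alpha b$ with $\alpha\ne0$ and $b\neq0$, then $[ab^{-1},b]=\alpha$. Otherwise $\mathrm{ad}\,a$ is nilpotent, so some $z=[a,b]\ne0$ commutes with $a$, and $[a,bz^{-1}]=1$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) was proved in Section 3. Assume (c). For $\ell=1$, the remaining claims are Propositions~\ref{lift} and~\ref{commute}. In general, $f=p(f_0)$ with $\deg p=\ell$, where $f_0$ has index one and polygon $\Delta/\ell$. Each $\sigma_i(p(x_1),\ldots,p(x_N))$ is a polynomial of degree at most $\ell$ in the $\sigma_j(x)$. Substituting the Hamiltonians of $f_0$ gives an $N$-particle deformation of $f$. For $N=2$, the $j$th Hamiltonian of $f_0$ has weights in $j\Delta/\ell$. Since $p(x_1)+p(x_2)$ has degree $\ell$, the resulting $E_1$ has weights in $\Delta$.
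\end{proof}

\section{The Yangian case}

In this section, $T_i$ is the shift $y_i\mapsto y_i+1$. For $\beta\in\CC$, let $\mathcal Y_N$ be the algebra generated by the operators
$$\sum_iy_i^r\prod_{j\ne i}\frac{y_i-y_j+\beta}{y_i-y_j}\,T_i,\qquad r\ge0.$$
This is the $N$-particle image of the positive half of the affine Yangian of $\mathfrak{gl}_1$ with parameters $(1,-\beta,\beta-1)$, written in the spectral variables of Jack polynomials. The values $\beta=0,1$ correspond to $W_{1+\infty}$. The \emph{symbol} of an operator is its part of highest total degree in $y$.

For coprime $p,m\ge1$, the Hamiltonians of the ray $p/m$ of~\cite{M1} have degrees $km$ in $T$ and symbols $\sum_if_i^k$, where $f_i:=y_i^pT_i^m$ and $k\geq1$. For $m=1$, they have commuting deformations for all $\beta$ by~\cite{M2}. For $m\ge2$, no choice of lower terms makes even two of them commute.

\begin{thm}\label{rays}
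Let $N\ge2$, $m\ge2$, $\beta\ne0,1$ and $k\ne l$. Let $H_k,H_l\in\mathcal Y_N$ be homogeneous of degrees $km,lm$ in $T$, with symbols $\sum_if_i^k$ and $\sum_if_i^l$. Then $[H_k,H_l]\ne0$.
\end{thm}

\begin{proof}
Suppose they commute. All exponents are nonnegative, so we may set $T_3=\cdots=T_N=0$. For $H=H_k,H_l$, write $H=H'+H''$, where $H'$ collects the terms with exponents divisible by $m$.

We first show that $H_k''\ne0$. The coefficient of $T_1^{km}$ in $H_k$ is a nonzero polynomial in $y_1$ times
$$\prod_{j>1}\prod_{s=0}^{km-1}\frac{y_1-y_j+s+\beta}{y_1-y_j+s}.$$
It has a pole on $y_2=y_1+s$, with $s=1$ if $\beta\in\{2,\ldots,km-1\}$ and with $s=km-1$ otherwise. Condition (R2) holds here with the same proof, so the coefficient of $T_1^sT_2^{km-s}$ is nonzero.

Let $\delta<0$ be the larger of $\deg H_k''-kp$ and $\deg H_l''-lp$. Let $A$ and $B$ be the parts of $H_k''$ and $H_l''$ of degrees $kp+\delta$ and $lp+\delta$ in $y$; they are not both zero. A commutator lowers the degree by one, and its top part is the Poisson bracket. Take the terms of $[H_k,H_l]$ of degree $(k+l)p+\delta-1$ whose exponents are not divisible by $m$. The commutator $[H_k'',H_l'']$ has smaller degree, so we get
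\begin{equation}\label{poisson}
k(f_1^k\nabla_1+f_2^k\nabla_2)B=l(f_1^l\nabla_1+f_2^l\nabla_2)A,\qquad\nabla_i:=f_i^{-1}\{f_i,\cdot\}.
\end{equation}

The operators $\nabla_1,\nabla_2$ commute with each other and with $f_1,f_2$. We regard $A$ and $B$ as forms of degrees $k-1$ and $l-1$ in $f_1,f_2$, with coefficients in
$$L:=\bigoplus_{0<j<m}\CC(y_1,\ldots,y_N)\,T_1^{m-j}T_2^j.$$
On the coefficient of $T^\nu$, the operator $\nabla_i$ acts as $m\partial_{y_i}-p\nu_i/y_i$. Since $m\nmid p\nu_i$, it sends every monomial $y^\mu$ to a nonzero multiple of $y^\mu/y_i$. Comparing lowest terms of iterated Laurent expansions, we see that $L$ is torsion-free over $\CC[\nabla_1,\nabla_2]$.

Over the field $\CC(\nabla_1,\nabla_2)$, the forms $f_1^k\nabla_1+f_2^k\nabla_2$ and $f_1^l\nabla_1+f_2^l\nabla_2$ are coprime. Indeed, a common root $u=f_1/f_2$ would satisfy $u^k=u^l=-\nabla_2/\nabla_1$, making $\nabla_2/\nabla_1$ a root of unity. By~\eqref{poisson}, the first form divides $A$, which has smaller degree. Hence $A=B=0$, a contradiction.
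\end{proof}

\end{document}
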